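\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\cEin}{\mathbf{Ein}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm-a}{Theorem A}
\newtheorem*{thm-b}{Theorem B}
\newtheorem*{thm-c}{Theorem C}
\newtheorem*{thm-d}{Theorem D}
\numberwithin{equation}{section}

\begin{document}
\title{On modified Einstein tensors and surgeries below the classical codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labbi's invariant $\cEin(M)$ of a compact $n$-manifold is the supremum of the $k<n$ for which $\Scal\,g-k\Ric$ is positive for some metric $g$. A surgery of codimension $q$ is known to preserve this positivity when $k<q-1$. We show that this bound can be exceeded whenever $4\le q\le n-1$. For fixed $q\ge6$ the new bound grows linearly with $n$, and for surgeries of bounded dimension it is at least $n-2-o(1)$. It follows that, for every $n\ge5$, every finitely presented group is the fundamental group of a compact $n$-manifold with $\cEin>n-2$, and hence with $2$-positive Ricci curvature. It follows also that $\cEin(X^d\times S^p)>p+d-3$ for every compact $X$ once $p$ is large. These results disprove Labbi's conjectures on products of spheres and tori and on macroscopic dimension.
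\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For a Riemannian $n$-manifold $(M,g)$ and a real number $k$, consider the modified Einstein tensor
\[
\Ein_k=\Scal\,g-k\,\Ric .
\]
Compact manifolds have no boundary unless we say otherwise. Labbi \cite{La} defines $\cEin(M)$ as the supremum of the $k\in(0,n)$ for which the compact manifold $M$ has a metric with $\Ein_k>0$, and sets $\cEin(M)=0$ if there is no such $k$.

\subsection{The $\cEin$ invariant and surgery}
The condition $\cEin(M)>0$ says that $M$ has a metric of positive scalar curvature. For an integer $1\le \ell<n$, the condition $\Ein_{n-\ell}>0$ implies that the Ricci curvature is \emph{$\ell$-positive}, meaning that its $\ell$ smallest eigenvalues have positive sum. In particular, $\cEin(M)\le n-1$ when $\pi_1(M)$ is infinite.

The main tool of \cite{La}, deduced in \S3.3 there from Hoelzel's theorem \cite{Ho}, is the following.
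\begin{equation}\label{classical}
\text{\emph{Surgeries of codimension $q\ge3$ preserve $\Ein_k>0$ for $0<k<q-1$.}}
\end{equation}
The number $q-1$ is the value attained by the cylinder $S^{q-1}\times\R^{n-q+1}$. Sections 5.2--5.4 of \cite{La} propose three statements, each of which would make it optimal:
\begin{enumerate}
\item[(i)] $\cEin(S^p\times T^d)=p$ for $p\ge2$;
\item[(ii)] if $\cEin(M)>n-2$, then $\pi_1(M)$ is virtually free;
\item[(iii)] $\cEin(M)\le n-\dim_{mc}\widetilde M$, where $\dim_{mc}$ is the macroscopic dimension.
\end{enumerate}
We shall see that all three fail in every dimension $n\ge5$.

\subsection{Statement of the results}
For $4\le q\le n-1$, put
\begin{equation}\label{mu}
m=n-q-1,\qquad \mu=\frac{m+\sqrt{m(n-2)}}{q-1}.
\end{equation}

\begin{thm-a}
For every $q\ge4$ there is a constant $\delta_q\in(0,\frac12]$ with the following property. Let $n\ge q+1$ and
\[
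\kappa(n,q)=\max\{\,q-1+\delta_q,\ \ n-2-2\mu\,\}.
\]
If $M'$ is obtained from a compact $n$-manifold $M$ by surgeries of codimensions $\ge q$, then
\[
\cEin(M')\ge\min\{\cEin(M),\kappa(n,q)\}.
\]
\end{thm-a}

For example, $\kappa(n,6)\ge(n+13)/5$, where \eqref{classical} gives $5$. For surgeries on spheres of a fixed dimension $j\ge2$ we get $n-2-O(n^{-1/2})$, where \eqref{classical} gives $n-j-1$. No theorem of this form can have a bound larger than $n-1$.

For sphere bundles, Theorem A of \cite{La} gives the dimension of the fibre as a lower bound. In fact the base contributes as well, whatever its topology.

\begin{thm-b}
Let $M$ be the sphere bundle of a vector bundle of rank $p+1\ge4$ over a compact manifold of dimension $d\ge2$, and let $n=p+d$. Then $\cEin(M)\ge\kappa(n,p+1)$. In particular:
\begin{enumerate}
\item $\cEin(M)>p$ and $\cEin(M)\ge p-1+(1-\frac4p)(d-2)$;
\item if $p>8(d-2)$, then $\cEin(M)>n-3$, so $M$ has a metric of $3$-positive Ricci curvature;
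\item for fixed $d$ we have $\cEin(M)\ge n-2-O(p^{-1/2})$ as $p\to\infty$.
\end{enumerate}
\end{thm-b}

The universal cover of $S^p\times T^d$ has macroscopic dimension $d$. So (i) and (iii) fail for all $p\ge3$ and $d\ge2$, and they fail by an unbounded amount. Moreover, $3$-positive Ricci curvature does not bound the macroscopic dimension.

The next result should be compared with the bounds $\cEin\ge2,3,4$ in Theorems D and E of \cite{La}.

\begin{thm-c}
Let $M$ be a compact simply connected spin manifold of dimension $n\ge7$ with a metric of positive scalar curvature.
\begin{enumerate}
\item If $H_2(M;\mathbb Z)$ is torsion free, then $\cEin(M)>2$. That is, $M$ has a metric with positive Einstein tensor.
\item If $M$ is $2$-connected, then $\cEin(M)>3$.
\item If $M$ is $3$-connected, $n\ge9$, and $\frac12p_1:\pi_4(M)\to\mathbb Z$ is onto, then $\cEin(M)>4$.
\item If $M$ is $4$-connected, $n\ge11$, and $M$ is a string boundary, then $\cEin(M)\ge(n+13)/5$.
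\end{enumerate}
\end{thm-c}

Theorem F of \cite{La} realizes every finitely presented group with $\Ein_k>0$ for $k<n-2$. We pass this threshold, and so disprove (ii).

\begin{thm-d}
Let $n\ge5$. Every finitely presented group is the fundamental group of a compact $n$-manifold $M$ with
\[
\cEin(M)\ge n-2+\delta_{n-1}.
\]
In particular, $2$-positive Ricci curvature imposes no restriction on the fundamental group in dimensions $\ge5$.
\end{thm-d}

\subsection{Earlier work}
The surgery method goes back to Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY}. Wolfson \cite{Wo} proved that $\ell$-positive Ricci curvature is preserved in codimensions $\ge\max\{n+2-\ell,3\}$. He conjectured that $2$-positive Ricci curvature forces a virtually free fundamental group. The early preprint \cite{La0} lists the last assertion of Theorem D as a consequence of stability under surgeries of codimension $n-1$. That stability does not follow from \cite{Wo} or \cite{Ho}, and \cite{La} treats the matter as open.

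The closest work is that of Chen and Zhang \cite{CZ}. They disproved Wolfson's conjecture by constructing metrics of $d$-positive Ricci curvature on $T^d\times S^p$, for $d,p\ge2$, near the product metric. This realizes the group $\mathbb Z^2$. Three ingredients of our Section \ref{twist} appear in their paper: the trace free matrix $h$, its coupling to a connection, and a correction by a Poisson equation. Their metrics do not have $\Ein_p>0$, because the trace free part of the Ricci tensor along the sphere is much larger than the gain. We use a different connection, remove this trace free part, and place the perturbation on a surgery neck.

Slowly varying cones are a familiar device in Ricci curvature, see \cite{CN}. The cap in Section \ref{capsec} is the ``blackening factor'' used for black branes with power law asymptotics, see \cite{DH}. For intermediate curvature, Xu \cite{Xu} showed that warped products can defeat the expected obstruction on products of spheres and tori in high dimensions.

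\subsection{Plan of the paper}
We reduce every surgery to the filling of the circle in a submanifold $S^1\times N$. Along the neck the factor $N$ expands, which gives it positive Ricci curvature. The circle is made short and is then capped off. Section 2 contains two ways of shortening the circle, one for each term of $\kappa(n,q)$, and the cap. In Section 3 we attach these necks to a given manifold and prove the theorems. Section 4 lists what remains open.

\section{Properties of model necks}

For a symmetric form $T$ on a Euclidean space, or for its list of eigenvalues, put
\[
D_k(T)=\tr T-k\,\lambda_{\max}(T).
\]
For $k>0$ we have $\Ein_k>0$ if and only if $D_k(\Ric)>0$. The function $D_k$ is Lipschitz, concave and positively homogeneous, hence superadditive.

Throughout this section $p\ge3$, $m\ge0$ and $n=p+m+2$. We write $\gamma_0$ for the unit round metric on $S^p$, and $\theta\in\R/2\pi\mathbb Z$. We fix a compact Riemannian $m$-manifold $(N,g_N)$. If $m=0$, then $N$ is a point and all quantities attached to it are omitted.

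\subsection{Warped necks}
Consider the metric
\begin{equation}\label{neck}
g=f^2(dt^2+\gamma_0)+b^2d\theta^2+a^2g_N ,
\end{equation}
where $f,b,a$ are positive functions of $t$. Its \emph{state} is
\[
z=(y,u,v)=(\dot f/f,\ \dot b/b,\ \dot a/a).
\]
Put $\Theta=(p-1)y+u+mv$. Suppose first that $z$ is constant and $g_N$ is flat. By the warped product formulas \cite[Ch.~9]{Be}, the eigenvalues of $f^2\Ric$ along $S^p$, $S^1$, $N$ and $\partial_t$ are
\begin{equation}\label{R}
R_S=p-1-\Theta y,\qquad R_\theta=-\Theta u,\qquad R_N=-\Theta v,\qquad R_t=u(y-u)+mv(y-v).
\end{equation}
Their multiplicities are $p,1,m,1$. We denote this list by $R(z)$, and we call $z$ \emph{admissible} if $D_k(R(z))>0$. In general, for $z$ in a compact set,
\begin{equation}\label{slow}
f^2\Ric=R(z)+O(|\dot z|)+O(f^2/a^2).
\end{equation}
So any path of admissible states, traversed slowly, gives a metric with $\Ein_k>0$ as long as $a/f$ is large.

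The state $z_0=(-1,0,0)$ describes the Euclidean space $\R^{p+1}$ with $t=-\log r$, and $R(z_0)=0$. Let $dR$ be the differential of $R$ at $z_0$. Put
\[
\zeta_0=(y_0,1,1),\qquad y_0=\frac{p-m-2}{2(p-1)}.
\]
Then $dR(\zeta_0)$ has the eigenvalue $p-1$ with multiplicity $n-1$, and the simple eigenvalue $-(m+1)$. Hence $D_k(dR(\zeta_0))>0$ whenever
\begin{equation}\label{kbound}
0<k<n-1-\frac{m+1}{p-1}.
\end{equation}

\begin{lemma}\label{path}
Assume \eqref{kbound}. Let $z:[0,1]\to\R^3$ be a smooth curve with $z(0)=z_0$ and $\inf_{\tau>0}D_k(R(z(\tau)))/\tau>0$. Then, for all small $s>0$, a path of admissible states joins $z_0+s\zeta_0$ to $z(1)$.
\end{lemma}

\begin{proof}
The set $\{\zeta:D_k(dR(\zeta))>0\}$ is open and convex, and it contains $\zeta_0$ and $z'(0)$. We have $R(z_0+s\zeta)=s\,dR(\zeta)+O(s^2)$. So for small $s$ the segment from $z_0+s\zeta_0$ to $z(s)$ is admissible. From there, follow the curve.
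\end{proof}

The following curve gives the second term of $\kappa(n,q)$. With $p=q-1$, the number $\mu$ of \eqref{mu} is the nonnegative root of
\begin{equation}\label{root}
p\mu^2=2m\mu+m .
\end{equation}

\begin{proposition}\label{hot}
Let $m\ge1$ and $0<k<n-2-2\mu$. Then \eqref{kbound} holds. Moreover, there is a curve as in Lemma \ref{path} whose end point satisfies
\[
u=y<0<v,\qquad \Theta<0,\qquad R_t=R_\theta .
\]
\end{proposition}

\begin{proof}
By \eqref{root} we have $2m/p<\mu\le m$. The first inequality gives $(m+1)/(p-1)\le1+2\mu$, and hence \eqref{kbound}. Put $\nu=m/\mu$, so that $1\le\nu<p/2$. For $0\le\tau\le1$ set
\[
E=p-1-\tau(\nu-1)>0,\qquad c=\Bigl(\frac{p-1}{E\,(1+\tau/\mu)}\Bigr)^{1/2},\qquad z(\tau)=c\,(-1,\,-\tau,\,\tau/\mu).
\]
Then $z(0)=z_0$ and $\Theta=-cE$. With $\rho=c^2E\tau/\mu$, formula \eqref{R} gives
\[
R_S=R_N=\rho,\qquad R_\theta=-\mu\rho,\qquad R_t=-\mu\rho\,\frac{\nu-1+\tau(1+\nu/\mu)}{p-1-\tau(\nu-1)} .
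\]
The last fraction is nonnegative and increasing in $\tau$. At $\tau=1$ it equals $1$, because \eqref{root} says that $p=2\nu+\nu/\mu$. Thus $-\mu\rho\le R_t\le0$, and $R_t=R_\theta$ at $\tau=1$. Consequently $D_k(R(z(\tau)))\ge(n-2-2\mu-k)\rho$. Finally, $\rho/\tau$ is bounded below by a positive constant.
\end{proof}

\subsection{Closing a neck}\label{capsec}

\begin{lemma}\label{cap}
Let $z$ be an admissible state with $\Theta<0$, $u\ne y$ and $v>y$. Suppose that $D_k(R(z))$ stays positive when $R_t$ is replaced by $R_\theta$. Consider a metric \eqref{neck} with constant state $z$ near $t=0$. Suppose that at $t=0$ the ratio $a/f$ is large enough, and that $b/f$ is large enough if $u<y$, or small enough if $u>y$. Then the metric extends, on the side $t\ge0$, to a metric with $\Ein_k>0$ on $D^2\times N\times S^p$.
\end{lemma}

\begin{proof}
Continue $f,b,a$ with the constant state $z$. The ratio $a/f$ increases, so the curvature of $g_N$ remains negligible. For a positive function $V(t)$, consider
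\[
f^2\Bigl(\frac{dt^2}{V}+\gamma_0\Bigr)+Vb^2d\theta^2+a^2g_N .
\]
Put $Z=\dot V+\Theta V$. Apart from the curvature of $g_N$, the eigenvalues of $f^2\Ric$, in the order of \eqref{R}, are
\[
p-1-yZ,\qquad -uZ-\tfrac12\dot Z,\qquad -vZ,\qquad -uZ-\tfrac12\dot Z+V(R_t-R_\theta).
\]

Since $u\ne y$, there is a unique $t_0$ with $|\Theta|\,b(t_0)=2f(t_0)$. The hypothesis on $b/f$ makes $t_0$ large and positive. Take
\[
V=1-\chi(t)\,e^{\Theta(t_0-t)},
\]
where $\chi$ is a fixed cutoff function, equal to $0$ near $t=0$ and to $1$ for $t\ge1$. On $[0,1]$ the function $V$ is $C^2$-close to $1$, so $\Ein_k>0$ there. On $[1,t_0)$ we have $Z=\Theta$, and the eigenvalues are $R_S$, $R_\theta$, $R_N$ and $VR_t+(1-V)R_\theta$. By concavity, $D_k$ is uniformly positive on them.

It remains to check smoothness at $t_0$. There $V$ has a simple zero, so $t$ is a smooth function of $r^2$, where $r$ is the distance to $\{t=t_0\}$. Moreover
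\[
\sqrt V\,b=\frac{|\Theta|\,b(t_0)}{2f(t_0)}\,r+O(r^3)=r+O(r^3).
\]
So $\sqrt V\,b$ is a smooth odd function of $r$ with derivative $1$, and the circle closes up smoothly.
\end{proof}

\subsection{Twisted necks}\label{twist}
In this subsection there is no factor $N$. We perturb \eqref{neck} near the cylinder $y=u=0$, where $D_p(\Ric)=0$.

Let $w_1,w_2$ be two of the linear coordinates on $S^p\subset\R^2\times\R^{p-1}$. Put $\varrho^2=w_1^2+w_2^2$ and $K=w_1\partial_{w_2}-w_2\partial_{w_1}$. Tensors on $S^p$ are called \emph{invariant} if they are invariant under $O(2)\times O(p-1)$. A superscript $\circ$ denotes the trace free part. Let $\mathcal L$ be the linearization of $\gamma\mapsto\Ric_\gamma^\circ$ at $\gamma_0$.

\begin{lemma}\label{linear}
For every invariant trace free symmetric $2$-tensor $T$ on $S^p$, the equation $\mathcal L\xi=T$ has an invariant solution $\xi$. It can be chosen to depend linearly and continuously on $T$.
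\end{lemma}

\begin{proof}
Write $T=T_1+(L_Z\gamma_0)^\circ$ with $T_1$ trace free and divergence free \cite[Ch.~4]{Be}. By averaging, we may take $T_1$ and the vector field $Z$ invariant. An invariant vector field is normal to the principal orbits, which are hypersurfaces. So its dual $1$-form is closed, and $Z=\nabla\omega$ for an invariant function $\omega$.

On trace free and divergence free tensors, $\mathcal L=\frac12(\nabla^*\nabla+2)$, which is invertible. Also $\mathcal L(2\omega\gamma_0)=-(p-2)(\nabla^2\omega)^\circ$. Since $p\ge3$, both summands of $T$ are attained.
\end{proof}

Let $\eps\ge0$ be a third parameter and let $\vartheta$ be a function of $t$ with $\dot\vartheta=\eps$. Set
\[
s=\eps e^{\sin\vartheta},\qquad \alpha=\eps\cos\vartheta,\qquad
h=s\begin{pmatrix}w_1&w_2\\ w_2&-w_1\end{pmatrix},\qquad
Y_1=\partial_t,\qquad Y_2=\frac fb\,\partial_\theta-\alpha K .
\]
We shall choose invariant symmetric tensors $\gamma_2(\vartheta)$, $\gamma_4(\vartheta)$ and an invariant function $\sigma(\vartheta)$ on $S^p$, all smooth and $2\pi$-periodic in $\vartheta$. The \emph{twisted metric} with parameters $(y,u,\eps)$ makes $Y_1,Y_2$ orthogonal to $S^p$ and satisfies
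\begin{equation}\label{twisted}
g(Y_i,Y_j)=f^2e^{\eps^4\sigma}(e^h)_{ij},\qquad g|_{S^p}=f^2(\gamma_0+\eps^2\gamma_2+\eps^4\gamma_4).
\end{equation}
For $\eps=0$ this is \eqref{neck}.

\begin{proposition}\label{gain}
One can choose $\gamma_2,\gamma_4,\sigma$ and constants $c_0,C>0$, depending only on $p$, so that the following holds. For all small constant parameters $(y,u,\eps)$, and with $\eta=|y|+|u|+\eps^2$,
\[
f^2D_p(\Ric)\ge R_t+R_\theta+c_0\eps^4-C\eps\eta^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: curvature formulas.} Put $X_1=\partial_t$ and $X_2=(b/f)Y_2$. These fields project to $\partial_t$ and $\partial_\theta$, so $F=[X_1,X_2]$ is vertical, that is, tangent to $S^p$. Let $\gamma$ be the metric on the spheres, with connection $\nabla$, Laplacian $\Delta$ and exterior derivative $d$. Set
\[
G_{ij}=g(X_i,X_j),\qquad \psi=\tfrac12\log\det G,\qquad A_{ij}=\tfrac12\,dG_{ij},\qquad S_i=\tfrac12\gamma^{-1}L_{X_i}\gamma .
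\]
For vertical vectors $U,U'$, Koszul's formula gives
\[
g(\nabla^g_{X_i}X_j,U)=-A_{ij}(U)+\tfrac12g([X_i,X_j],U),\qquad g(\nabla^g_UX_i,U')=\gamma(S_iU,U').
\]
The purely vertical connection coefficients are those of $\gamma$. The purely horizontal ones are the Christoffel symbols $\Gamma^i_{jl}$ of $G$, formed with $X_i$ in place of $\partial_i$.

Let $Q$ be the trace of $\Ric$ on the horizontal plane, and let $\Ric_V$ be its vertical block. Contracting the curvature tensor gives
\begin{align}
Q&=\Scal^X(G)-e^{-\psi}X_i(e^\psi G^{ij}\tr S_j)-G^{ij}\tr(S_iS_j)-\Delta\psi-|d\psi|^2-e^{-2\psi}|F|^2,\label{Q}\\
\Ric_V&=\Ric_\gamma-\nabla^2\psi-\tr(G^{-1}A\otimes G^{-1}A)+\tfrac12e^{-2\psi}F^\flat\otimes F^\flat\notag\\
&\qquad-e^{-\psi}L_{X_i}(e^\psi G^{ij}S_j)-G^{ij}(\tr S_i)S_j,\label{RV}\\
\Ric(X_i,\cdot)|_{S^p}&=G^{jl}L_{X_j}A_{li}-L_{X_i}(G^{jl}A_{jl})+\cdots.\label{mixed}
\end{align}
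In the second line of \eqref{RV}, endomorphisms are identified with forms by $\gamma$. The dots in \eqref{mixed} stand for terms linear in $\nabla S$ or $L_XF$, and for products of $A$ or $F$ with $S$ or $XG$. The symbol $\Scal^X(G)$ is the coordinate expression of the scalar curvature with $X_i$ in place of $\partial_i$. It involves only symmetrized second derivatives, so the usual coordinate identities apply to it.

For $F=0$ these are the formulas for two orthogonal foliations, and the terms quadratic in $F$ are O'Neill's. Products of $A$ with $F$ drop out of \eqref{Q} and \eqref{RV}, since $A_{ij}$ is symmetric and $[X_i,X_j]$ is skew.

\emph{Step 2: sizes.} By rescaling the metric and $\theta$, we may assume $f=b=1$ at the point considered. Since $\dot s=\alpha s$, the tensor $Y_lh_{ij}$ is totally symmetric and trace free. In particular,
\begin{equation}\label{holo}
Y_jh_{ij}=0,\qquad \sum_{i,j,l}(Y_lh_{ij})^2=4\dot s^2\varrho^2 .
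\end{equation}
Let a prime denote $\partial/\partial\vartheta$. The field $K$ is a Killing field of $\gamma$, so $S_2=0$. Furthermore
\begin{gather*}
A=\tfrac12dh+O(\eps^2),\qquad X_iG=O(\eta),\qquad S_1=y\,\mathrm{Id}+\tfrac12\eps^3\gamma_2'+O(\eps^5),\\
F=\bigl(\eps^2\sin\vartheta-(u-y)\eps\cos\vartheta\bigr)K .
\end{gather*}
The two displayed terms of \eqref{mixed} equal $\frac12d(Y_jh_{ij}-Y_i\tr h)+O(\eps\eta)$, and the expression in parentheses vanishes. The other terms are $O(\eps\eta)$. So the mixed block of $\Ric$ is $O(\eps\eta)$.

\emph{Step 3: the horizontal trace.} At $\eps=0$, formula \eqref{Q} gives $R_t+R_\theta$.

Next consider the terms linear in $h$. View $h$ as a trace free tensor for $G_0=f^2dt^2+b^2d\theta^2$, with components $h_{ij}$ in the unit frame. Its contribution to $\Scal^X(G)$ is $\operatorname{div}\operatorname{div}h$. By \eqref{holo},
\[
(\operatorname{div}h)_i=f^{-1}(Y_jh_{ij}+2uh_{1i})=2uf^{-1}h_{1i},
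\]
and therefore $\operatorname{div}\operatorname{div}h=2u\,Y_ih_{1i}+O(\eps\eta^2)=O(\eps\eta^2)$. In the same way, the second term of \eqref{Q} contributes $py\,Y_ih_{1i}+O(\eps\eta^2)=O(\eps\eta^2)$.

Every other term that contains both $\eps$ and one of $y,u$ is $O(\eps\eta^2)$, by Step 2. So it remains to compute the case $y=u=0$ up to order $\eps^4$. For a matrix of determinant one,
\[
\Scal^X(G)=-X_iX_jG^{ij}+G^{lr}\Gamma^i_{jl}\Gamma^j_{ir}.
\]
Here $e^{-h}=1-h+\frac12s^2\varrho^2+O(\eps^3)$ and $\Gamma^i_{jl}=\frac12Y_lh_{ij}+O(\eps^3)$. The factor $e^{\eps^4\sigma}$ affects $\Scal^X$ only at order $\eps^6$. Using \eqref{holo} again,
\[
\Scal^X(G)=-\tfrac12\varrho^2\partial_t^2(s^2)+\dot s^2\varrho^2+O(\eps^5).
\]
The other terms of \eqref{Q} give $-\eps^4\bigl(\frac12\tr_{\gamma_0}\gamma_2''+\Delta_{\gamma_0}\sigma+\varrho^2\sin^2\vartheta\bigr)+O(\eps^5)$. Altogether,
\begin{equation}\label{Qexp}
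Q=R_t+R_\theta+\eps^4(\Phi-\Delta_{\gamma_0}\sigma)+O(\eps\eta^2),
\end{equation}
where
\[
\Phi=\varrho^2\Bigl(e^{2\sin\vartheta}\cos^2\vartheta-\sin^2\vartheta-\tfrac12\bigl(e^{2\sin\vartheta}\bigr)''\Bigr)-\tfrac12\tr_{\gamma_0}\gamma_2'' .
\]
The derivatives in $\vartheta$ have mean zero. So, whatever $\gamma_2$ is, the mean of $\Phi$ over $\vartheta$ and $S^p$ is
\[
c_0=\frac{2}{p+1}\cdot\frac1{2\pi}\int_0^{2\pi}\bigl(\cosh(2\sin\vartheta)-1\bigr)\cos^2\vartheta\,d\vartheta>0 .
\]

\emph{Step 4: the vertical block.} An orthogonal transformation of $(w_1,w_2)$ conjugates $h$ by an orthogonal matrix. Hence the tensor $\frac14\tr(e^{-h}de^h\otimes e^{-h}de^h)$ is invariant and even in $s$. Its leading term is $\frac12s^2(dw_1^2+dw_2^2)$. The summand $y\,\mathrm{Id}$ of $S_1$ contributes only multiples of $\gamma$ to \eqref{RV}, up to $O(\eps\eta^2)$. Therefore
\begin{equation}\label{Vexp}
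\Ric_V^\circ=\eps^2\Bigl(\mathcal L\gamma_2-\tfrac12e^{2\sin\vartheta}(dw_1^2+dw_2^2)^\circ\Bigr)+\eps^4(\mathcal L\gamma_4+T_4)+O(\eps\eta^2).
\end{equation}
The tensor $T_4(\vartheta)$ collects the fourth order terms of $\Ric_\gamma-\tr(G^{-1}A\otimes G^{-1}A)$ not involving $\gamma_4$, together with the trace free part of
\[
-\nabla^2\sigma+\tfrac12\sin^2\vartheta\,K^\flat\otimes K^\flat-\tfrac12\gamma_2''.
\]
It is invariant and does not depend on $y$, $u$ or $\gamma_4$. It is trace free for $\gamma_0$ once the coefficient of $\eps^2$ vanishes.

\emph{Step 5: the choices.} By Lemma \ref{linear}, choose $\gamma_2$ so that the coefficient of $\eps^2$ in \eqref{Vexp} vanishes. Adding $\phi(\vartheta)\gamma_0$ to $\gamma_2$ preserves this and changes $\Phi$ by $-\frac p2\phi''$. We can therefore arrange that the mean of $\Phi$ over $S^p$ is $c_0$ for every $\vartheta$. Next solve $\Delta_{\gamma_0}\sigma=\Phi-c_0$ with $\sigma$ of mean zero. Finally solve $\mathcal L\gamma_4=-T_4$ by Lemma \ref{linear}. Then
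\[
Q=R_t+R_\theta+c_0\eps^4+O(\eps\eta^2),\qquad \Ric_V^\circ=O(\eps\eta^2).
\]

For small parameters, the vertical block of $\Ric$ is close to $(p-1)\gamma$ and the horizontal block is close to $0$. Because of this gap, $\lambda_{\max}(\Ric)$ exceeds $\lambda_{\max}(\Ric_V)$ by at most a constant times the square of the mixed block. Hence
\[
D_p(\Ric)\ge Q-p\,|\Ric_V^\circ|-O(\eps^2\eta^2),
\]
and the proposition follows.
\end{proof}

We now join the twisted metrics to the flat state. For $0\le c\le1$ put
\begin{equation}\label{cone}
\hat z(c)=(-c,\ \beta c,\ 0),\qquad \beta=\tfrac14(1-c^2),
\end{equation}
so that $\hat z(1)=z_0$. By \eqref{R},
\[
R_S=(p-1)(1-c^2)+\beta c^2,\qquad R_\theta=\beta(p-1-\beta)c^2,\qquad R_t=-\beta(1+\beta)c^2 .
\]
For $0<c<1$ we have $\Theta<0$, $u>0>y$ and $R_t<0<R_\theta<R_S$. Consequently
\begin{equation}\label{conegain}
D_p(R(\hat z(c)))=R_t+R_\theta=\beta(p-2-2\beta)c^2\ge\tfrac18c^2(1-c^2).
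\end{equation}

\begin{corollary}\label{cold}
There are $\delta\in(0,\frac12]$ and $c_1,c_2\in(0,1)$, depending only on $p$, such that the following holds for $0<k\le p+\delta$.
\begin{enumerate}
\item The curve $\hat z(c)$, with $c$ decreasing from $1$ to $c_1$, satisfies the hypothesis on the curve in Lemma \ref{path}.
\item There is a path of parameters $(y,u,\eps)$ with $y\le0$, from $(\hat z(c_1),0)$ to $(0,-c_2,c_1)$, along which all twisted metrics have $\Ein_k>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the parameters $(\hat z(c),\eps)$ we have $\eta^2=O(c^2+\eps^4)$. By Proposition \ref{gain} and \eqref{conegain}, there is a small $c_1$ such that $D_p(\Ric)>0$ whenever $c,\eps\in[0,c_1]$ and $(c,\eps)\ne(0,0)$. Start from $c=c_1$ and $\eps=0$. Raise $\eps$ to $c_1$, then lower $c$ to $0$, and then lower $u$ slightly, to $-c_2$. On this compact path $f^2D_p(\Ric)$ is bounded below by a positive constant, uniformly in $\vartheta$.

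On $[c_1,1]$, the quantity $D_p(R(\hat z(c)))$ is at least a positive multiple of $1-c$, while $R(\hat z(c))=O(1-c)$. Both assertions therefore hold for $k=p+\delta$ with $\delta$ small. They then hold for smaller $k$, since $\lambda_{\max}\ge0$.
\end{proof}

Adding zero eigenvalues does not change $D_k$ here. So the corollary remains true, with the same $\delta$, after taking the product with a flat factor of any dimension $m$. Also \eqref{kbound} holds for $k<p+\frac12$, because
\[
n-1-\frac{m+1}{p-1}=p+\frac{(m+1)(p-2)}{p-1}\ge p+\frac12 .
\]

\section{Proof of Theorems}

\subsection{Opening a neck}

\begin{lemma}\label{open}
Assume \eqref{kbound}. Let $(M,g)$ be a compact $n$-manifold with $\Ein_k>0$, and let $\Sigma=S^1\times N\subset M$ have a trivialized normal bundle. Fix a sufficiently small $s_0>0$. Then the complement of an open tubular neighbourhood of $\Sigma$ has a metric with $\Ein_k>0$ which, near the boundary, has the form \eqref{neck} with constant state $z_0+s_0\zeta_0$. Here $t$ increases towards $\Sigma$, and the ratio $a/f=b/f$ on the boundary can be made arbitrarily large.
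\end{lemma}

\begin{proof}
Use the normal exponential map and an orthonormal framing homotopic to the given one. This identifies a neighbourhood of $\Sigma$ with $\Sigma\times\{x\in\R^{p+1}:|x|\le r_0\}$. Put $r=|x|=e^{-t}$. Then
\[
g=|dx|^2+g_1+e,
\]
where $g_1$ is the induced metric of $\Sigma$, and the smooth tensor $e$ vanishes along $\Sigma$.

Let $\lambda>0$ be small. Choose a smooth positive function $s_*$ with $0\le\dot s_*\le\lambda s_*$, equal to $s_0$ on $[0,\infty)$ and to a multiple of $e^{\lambda t}$ on $(-\infty,-1]$. For a large number $T$, put
\[
s(t)=s_*(t-T),\qquad W(t)=\int_{-\infty}^ts,\qquad g_T=e^{2y_0W}|dx|^2+e^{2W}g_1+e\qquad(t\le T+1).
\]

Work in coordinates near a point. Let $\bar g$ be obtained from $g_T$ by dropping $e$ and freezing the coefficients of $g_1$ at that point. Locally $\bar g$ has the form \eqref{neck}, with a flat factor, with $f=e^{y_0W-t}$, and with state $z_0+s\zeta_0$. By \eqref{slow},
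\[
f^2\Ric_{\bar g}=s\bigl(dR(\zeta_0)+O(s_0+\lambda)\bigr).
\]
Fix $s_0$ and $\lambda$ so small that the form in parentheses has uniformly positive $D_k$. From now on, the constants $c,C>0$ are independent of $T$ and of small $r_0$. For $t\le T+1$ we have $W\le Cs$. In particular $W$ is bounded, and $D_k(\Ric_{\bar g})\ge cs/r^2$.

The tensor $P=g_T-g$ satisfies $|\partial^iP|\le Csr^{-i}$ for $i\le2$. At the chosen point, its first and second derivatives differ from those of its frozen version by $O(s)$ and $O(s/r)$ respectively. Also $g_T-\bar g=O(r)$, and the derivatives of $g$ are bounded. The Ricci tensor is linear in the second derivatives of the metric and quadratic in the first. It follows that
\[
\Ric_{g_T}=\Ric_g+\Ric_{\bar g}+O(s/r).
\]
Computing $D_k$ with respect to $g_T$, we have $D_k(\Ric_g)\ge-Cs$ and $D_k(\Ric_{\bar g})\ge cs/r^2-Cs/r$. By superadditivity,
\[
D_k(\Ric_{g_T})\ge cs/r^2-Cs/r .
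\]
Fix $r_0$ so small that the right side is at least $cs/(2r^2)$ for $r\le r_0$.

On $r_0/2\le r\le r_0$, the tensor $P$ tends smoothly to $0$ as $T\to\infty$. We cut it off there and recover $g$. On $T\le t\le T+1$ we cut off $e$. This changes the Ricci tensor by $O(1/r)$, which is negligible against $s_0/r^2$ when $T$ is large. The metric now ends in the form $f^2(dt^2+\gamma_0)+a^2g_1$, with state $z_0+s_0\zeta_0$ and with $a/f$ comparable to $e^T$.

Finally, continue with this state for a time $L$. During this time, move $g_1$ to $d\theta^2+g_N$ along a fixed path of metrics on $\Sigma$ that is constant near its ends. Derivatives in $t$ of the path contribute $O(1/L)$ to $f^2\Ric$. For fixed $L$, derivatives along $\Sigma$ contribute $o(1)$ as $T\to\infty$. Choose first $L$ and then $T$ large.
\end{proof}

\subsection{A surgery theorem, proof of Theorem A}
Put $p=q-1$, and let $\delta_q$ be the constant $\delta$ of Corollary \ref{cold}.

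\begin{proposition}\label{circle}
Let $0<k<\kappa(n,q)$, and let $M$ be a compact $n$-manifold with $\Ein_k>0$. Suppose that $S^1\times N\times D^q$ is embedded in $M$. Then the manifold obtained by replacing it with $D^2\times N\times S^{q-1}$ has a metric with $\Ein_k>0$.
\end{proposition}

\begin{proof}
In both cases below \eqref{kbound} holds, so we may start from the metric of Lemma \ref{open}. We extend it by following paths of parameters. The paths, and the times spent on them, are chosen before the initial value $\Lambda$ of $a/f=b/f$. They change these two ratios only by factors bounded independently of $\Lambda$.

\emph{Case 1: $m\ge1$ and $k<n-2-2\mu$.} By Lemma \ref{path} and Proposition \ref{hot}, an admissible path leads from $z_0+s_0\zeta_0$ to a state with $u=y<v$, $\Theta<0$ and $R_t=R_\theta$. Prolong it by decreasing $u$ slightly. The new end point satisfies the hypotheses of Lemma \ref{cap} with $u<y$. Traverse the path slowly and take $\Lambda$ large. By \eqref{slow}, the resulting neck has $\Ein_k>0$. At its end both $a/f$ and $b/f$ are large, so Lemma \ref{cap} closes it.

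\emph{Case 2: $k<p+\delta_q$.} By Lemma \ref{path} and Corollary \ref{cold}(1), we reach the state $\hat z(c_1)$ in the same way. From now on $v=0$ and $y\le0$. Thus $N$ is a Riemannian factor of constant size and $a/f$ does not decrease. The curvature of $N$ is then negligible if $\Lambda$ is large.

On the other factor, follow the path of Corollary \ref{cold}(2). We use \eqref{twisted} with $y,u,\eps$ now functions of $t$, and with $\dot\vartheta=\eps(t)$. Normalize $f=b=1$ at a point. The $2$-jet of the metric there depends continuously on $\vartheta$, on the parameters, and on their first two derivatives. By compactness, $\Ein_k>0$ if the path is traversed slowly enough, whatever the initial value of $\vartheta$.

At the end of the path the parameters are $(0,-c_2,c_1)$. Keep them constant for a time $\ell$, which multiplies $b/f$ by $e^{-c_2\ell}$. Then return along the same path to $(\hat z(c_1),0)$, where the metric is again of the form \eqref{neck}. The return changes $b/f$ by a factor independent of $\ell$. So by choosing $\ell$ last we can make $b/f$ as small as we wish. The state $\hat z(c_1)$ has $\Theta<0$, $u>y$, $v>y$ and $R_t<R_\theta<R_S$. Hence Lemma \ref{cap} closes the neck.

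In both cases we have attached $D^2\times N\times S^p$ along the given framing.
\end{proof}

\begin{proof}[Proof of Theorem A]
The number $\kappa(n,q)$ is nondecreasing in $q$ and less than $n-1$. Surgeries of codimension $n$ are covered by \eqref{classical}. So it suffices to show that one surgery on a sphere $S^j$, with $j=n-q\ge1$, preserves $\Ein_k>0$ for $0<k<\kappa(n,q)$. For $j=1$ this is Proposition \ref{circle}, with $N$ a point.

Let $j\ge2$. In the decomposition
\[
S^{j+1}=(S^1\times D^j)\cup(D^2\times S^{j-1}),
\]
remove a ball from the interior of the first piece. This shows that $D^{j+1}$ is obtained from a collar of its boundary by attaching a $1$-handle and then $D^2\times S^{j-1}$. Multiply this decomposition by $D^q$. The given surgery becomes a surgery of codimension $n$, followed by the operation of Proposition \ref{circle} with $N=S^{j-1}$. Both steps preserve $\Ein_k>0$.
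\end{proof}

\subsection{Sphere bundles, proof of Theorem B}
A handle decomposition of the base induces one of the disc bundle, with handles of index $\le d$. So $M$ is obtained from a union of $n$-spheres by surgeries of codimensions $\ge n-d+1=p+1$. Theorem A gives $\cEin(M)\ge\kappa(n,p+1)>p$.

Here $m=d-2$ and $n-2=p+m$. The inequality $\sqrt{m(m+p)}\le m+p/2$ gives
\begin{equation}\label{lin}
n-2-2\mu\ge p-1+\Bigl(1-\frac4p\Bigr)m,
\end{equation}
which completes (1). By \eqref{root}, $\mu<\frac12$ if and only if $p>8m$. This proves (2). Part (3) is clear from \eqref{mu}. \qed

For $p=5$ we have $m=n-7$, and \eqref{lin} gives the bound $\kappa(n,6)\ge(n+13)/5$.

\subsection{Simply connected manifolds, proof of Theorem C}
We use three known facts.
\begin{itemize}
\item[(a)] Let $B\to BO$ be a fibration with finite skeleta, let $\ell\ge3$ and let $n\ge2\ell+1$. Suppose that $M$ has a $B$-structure $M\to B$ which is $\ell$-connected. If $M$ is $B$-bordant to $M_0\neq\emptyset$, then $M$ is obtained from $M_0$ by surgeries of codimensions $\ge\ell+1$. Indeed, the bordism can be made $(\ell+1)$-connected over $B$ \cite[Lemma 3]{Kr}. It then has a handle decomposition on $M$ with no handles of index $\le\ell$ \cite{Wa}.
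\item[(b)] A compact spin manifold of positive scalar curvature is spin bordant to the total space of an $\mathbb HP^2$-bundle with isometric structure group \cite{St}. Such a total space has $\Ein_k>0$ for $k<8$ \cite[Theorem A]{La}. If it is empty, we use $S^n$ instead.
\item[(c)] A compact simply connected non-spin manifold of dimension $\ge5$ has a metric of positive scalar curvature \cite{GL}.
\end{itemize}

For (2) and (3), apply (a) and (b) with $B=B\mathrm{Spin}$, and with $\ell=3$ and $\ell=4$ respectively. Theorem A gives $\cEin(M)\ge3+\delta_4$ and $\cEin(M)\ge4+\delta_5$. For (4), apply (a) with $B=B\mathrm{String}$, $\ell=5$ and $M_0=S^n$. Theorem A gives $\cEin(M)\ge\kappa(n,6)$.

For (1), put $P_i=(\mathbb CP^\infty)^i$ and choose a map $M\to P_r$ which is an isomorphism on $\pi_2$. Then $M\to B\mathrm{Spin}\times P_r$ is $3$-connected. By (a) and Theorem A, it suffices to represent $[M]\in\Omega_n^{\rm spin}(P_r)$ by a manifold with $\cEin>2$.

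By transversality, the kernel of the projection $\Omega_n^{\rm spin}(P_i)\to\Omega_n^{\rm spin}(P_{i-1})$ is a bordism group of $(n-2)$-manifolds $Z$. These carry a map to $P_{i-1}$, a complex line bundle $L$, and a spin structure on $TZ\oplus L$. The class of $Z$ corresponds to the $S^2$-bundle $E=S(L\oplus\R)$, equipped with the line bundle dual to one of its two polar sections. Hence $[M]$ is a sum of classes of such bundles and of the class of $M$ with the constant map. The latter is handled by (b).

By surgery we may take $Z$ connected and simply connected. We may also take it non-spin. To do so, form the connected sum with the nontrivial linear $S^{n-4}$-bundle over $S^2$, with $L$ pulled back from the Hopf bundle. This summand bounds its disc bundle, so the class of $Z$ is unchanged. By (c), $Z$ now has a metric of positive scalar curvature.

Give $E$ a connection metric with round fibres of radius $\epsilon$. The Ricci tensor has vertical block $\epsilon^{-2}+O(\epsilon^2)$, horizontal block $\Ric_Z+O(\epsilon^2)$ and mixed block $O(\epsilon)$ \cite[Ch.~9]{Be}. Thus $D_2(\Ric)=\Scal_Z+o(1)$, which is positive for small $\epsilon$. So $\cEin(E)>2$. \qed

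\subsection{Fundamental groups, proof of Theorem D}
Take one copy of $S^1\times S^{n-1}$ for each generator and form the connected sum. By \eqref{classical}, it has $\cEin\ge n-1$. Represent the relations by disjoint embedded circles. Their normal bundles are trivial, because the manifold is orientable. Surgery on these circles produces the prescribed fundamental group. The codimension is $n-1\ge4$, so Theorem A gives $\cEin\ge n-2+\delta_{n-1}$. \qed

\section{Final remarks and open questions}

\subsection{The optimal bound for the fundamental group}
Let $\kappa_n$ be the supremum of the $k$ such that every finitely presented group occurs for some compact $n$-manifold with $\Ein_k>0$. Theorem D and Myers' theorem give
\[
n-2<\kappa_n\le n-1\qquad(n\ge5).
\]
We have not determined $\kappa_n$, and our constants $\delta_q$ are not explicit. Is $\kappa_n<n-1$? If so, some manifolds of Theorem D would have a non-integer $\cEin$ invariant, which would answer another question of \cite{La}.

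\subsection{Products with spheres}
Let $X$ have infinite fundamental group. As $p\to\infty$, Theorem B places $\cEin(X\times S^p)$ between $n-2-o(1)$ and $n-1$. We do not know whether it always exceeds $n-2$ for large $p$. For $X=T^3$, a metric with $\Ein_{n-2}>0$ cannot be close to the product metric, by the local obstruction of \cite{CZ}.

\subsection{Codimension three}
Our method does not reach $q=3$. For $p=2$, condition \eqref{kbound} reads $k<2$, and the proof of Lemma \ref{linear} fails. This is the reason for the restriction $n\ge5$ in Theorem D. It is also why Theorem C(1) avoids such surgeries by a bordism argument, at the cost of extra hypotheses. Does every compact simply connected manifold of dimension $\ge5$ with positive scalar curvature admit a metric with positive Einstein tensor?

\end{document}
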